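\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\thmtitle}{}
\newtheorem*{innernamed}{\thmtitle}
\newenvironment{named}[1]{\renewcommand{\thmtitle}{#1}\begin{innernamed}}{\end{innernamed}}

\newcommand{\oo}{^\circ}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}

\title{Toral subgroups in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

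\begin{document}

\begin{abstract}
Burdges and Cherlin showed that in a connected group of finite Morley rank without unipotent $p$-torsion, every $p$-element lies in a torus. We extend this from elements to subgroups, obtaining torality theorems like those of Borel and Steinberg for reductive groups. The main step is to show that the $p$-elements of the Weyl group act as products of reflections. We also prove that the Weyl group of a connected group without unipotent torsion is a crystallographic Coxeter group. No hypothesis is made on definable sections.
\end{abstract}

\maketitle

\section*{Introduction}

The Algebraicity Conjecture of Cherlin and Zilber predicts that every infinite simple group of finite Morley rank is an algebraic group over an algebraically closed field. It is a theorem for groups containing an infinite elementary abelian $2$-subgroup \cite{ABC}. In the remaining cases, much of what is known depends on an inductive hypothesis about definable sections. The theory of semisimple torsion is an exception, and it is our subject here.

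By a \emph{torus} we mean a divisible abelian torsion subgroup, and a subgroup is \emph{toral} if it lies in a torus. A \emph{$p$-unipotent} group is a definable connected nilpotent $p$-group of bounded exponent. We call the prime $p$ \emph{unipotent} for $G$ if $G$ has a nontrivial $p$-unipotent subgroup. Otherwise $G$ has \emph{$p^\perp$ type}, and \emph{$\pi^\perp$ type} means $p^\perp$ type for each $p$ in the set $\pi$. The basic result is due to Burdges and Cherlin.

\begin{named}{Torality Theorem}[{\cite[Theorem 3]{BC}}]
In a connected group of finite Morley rank, a $\pi$-element whose connected centralizer has $\pi^\perp$ type is toral.
\end{named}

This is a statement about cyclic subgroups. The four-group in $\PGL_2(\C)$ shows that it does not extend to all abelian subgroups. For compact Lie groups and reductive groups, Borel \cite{Bo} and Steinberg \cite{St} determined exactly when it does, in terms of the root datum. A group of finite Morley rank comes with no roots, so we must first construct them. Our main result on torality is Theorem 5, and the first four theorems lead up to it. Starred statements appear in fuller form in the text.

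We fix some notation. Let $G$ be connected, $T$ a maximal torus of $G$, and $W=N(T)/C(T)$ the \emph{Weyl group}, which is finite. For a definable connected subgroup $H\geq T$, we regard $W(H)=N_H(T)/C_H(T)$ as a subgroup of $W$. Let $T_p$ be the $p$-primary component of $T$, and set
\[
\Lambda_p=\Hom(\Z(p^\infty),T_p),\qquad V_p=\Q_p\otimes_{\Z_p}\Lambda_p .
\]
The image of $W$ in $\GL(V_p)$ is denoted by $W_p$. A \emph{reflection} is always an involution fixing a hyperplane pointwise.

The first section treats a minimal configuration, which behaves like $\SL_p$.

\begin{named}{Theorem 1}
Let $G$ be a connected group of finite Morley rank of $p^\perp$ type. Suppose that $p$ divides $|W|$, but does not divide $|W(H)|$ for any proper definable connected subgroup $H\geq T$. Then $[V_p,W]$ has dimension $p-1$, and every element of order $p$ in $W$ is conjugate to all its nontrivial powers.
\end{named}

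For $p=2$ this produces a reflection. In the second section we deduce the structure of the Weyl group of an arbitrary connected group. The simplest case is the following.

\begin{named}{Theorem 2*}
Let $G$ be a connected group of finite Morley rank with no unipotent primes. Then $W$ acts faithfully on $V_2$ as a crystallographic reflection group.
\end{named}

Burdges and Cherlin showed that such a Weyl group is trivial or of even order \cite[\S5]{BC}, and our proof of Theorem 1 develops their argument. Weyl groups of minimal connected simple groups are studied in \cite{AB,BD}. Crystallographic groups acting on $V_p$ occur in the identification theorems of Berkman and Borovik \cite{BB} and Burdges \cite{Bu}, where the reflections come from algebraic subgroups supplied by the hypotheses.

Next we carry the reflections from $V_2$ over to $V_p$. Here unipotent torsion is allowed at all primes other than $p$.

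\begin{named}{Theorem 3*}
Let $G$ be a connected group of finite Morley rank of $p^\perp$ type. Then every $p$-element of $W_p$ is a product of reflections in $W_p$.
\end{named}

This is analogous to the theorem of Dwyer and Wilkerson on Weyl groups of $p$-compact groups \cite{DW94}, whose cohomological proof is not available here. In the fourth section we attach to each reflection $s\in W_p$ a subgroup $\Sigma_s\le T_p$, which plays the part of the kernel of a root. The following criterion can then be applied to a finite abelian $p$-subgroup one generator at a time.

\begin{named}{Theorem 4*}
Let $G$ be a connected group of finite Morley rank, and $A$ a subgroup of $T_p$ such that $C\oo(A)$ has $p^\perp$ type. Let $b$ be a $p$-element normalizing $T_p$ and centralizing $A$. Then $\gen{A,b}$ is toral if and only if $b$ acts on $T_p$ as a product of reflections $s\in W_p$ with $A\le\Sigma_s$.
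\end{named}

When $G$ has $p^\perp$ type, we show that these conditions can be read off from a complex reductive group $\bG$, which we call a \emph{$p$-model} of $G$. There is one \emph{exceptional case}, in which $p=2$ and the Shephard--Todd group $G_{24}$ occurs in $W_2$. It can arise only if both $3$ and $7$ are unipotent.

Recall that $p$ is a \emph{torsion prime} for $\bG$ if it divides the order of the fundamental group of $[\bG,\bG]$, or if one of the following holds: $p=2$ and some simple factor is not of type $A$ or $C$; $p=3$ and some factor has type $F_4$, $E_6$, $E_7$ or $E_8$; $p=5$ and some factor has type $E_8$.

\begin{named}{Theorem 5}
Let $G$ be a connected group of finite Morley rank of $\pi^\perp$ type, and let $p\in\pi$.
\begin{enumerate}
\item All locally finite $\pi$-subgroups of $G$ are toral if and only if $W$ is a $\pi'$-group. This holds whenever $G$ has $2^\perp$ type, $n$ is its Pr\"ufer $2$-rank, and every prime in $\pi$ exceeds $n+1$.
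\item An abelian $\pi$-subgroup is toral if and only if its primary components are toral.
\item Outside the exceptional case, all abelian $p$-subgroups are toral if and only if $p$ is not a torsion prime for a $p$-model of $G$. In the exceptional case some abelian $2$-subgroup is not toral.
\item If $p\geq7$, an abelian $p$-subgroup is toral if and only if its two-generator subgroups are toral. If in addition $W$ has no composition factor $\Alt(m)$ with $p\mid m$, then all abelian $p$-subgroups are toral.
\end{enumerate}
\end{named}

The bounds are sharp. The group $\SL_p(\C)$ has Pr\"ufer $2$-rank $p-1$ and contains nonabelian finite $p$-groups. In $E_8(\C)$ all commuting pairs of torsion elements are toral, but there are nontoral elementary abelian $p$-subgroups for $p=2,3,5$. An earlier step towards Steinberg's results was taken by Deloro \cite{De}, who bounded the exponent of $C(a)/C\oo(a)$ for a $p$-element $a$.

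We have not been able to dispense with the hypothesis on unipotent $p$-torsion in the torality results. One would like every torsion element of a connected group to lie in a definable connected solvable subgroup. For groups of odd prime power exponent this would imply the Genericity Conjecture of \cite{BBC}, and we do not prove it. We also leave open whether the exceptional case occurs, and whether $G$ and its $p$-model have isomorphic Sylow $p$-subgroups.

Our general reference for groups of finite Morley rank is \cite{BN}. Further results are quoted where they are first needed.

\section{Minimal configurations}

This section is devoted to Theorem 1. We first collect what we need about tori.

\begin{fact}\label{tori}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}
\item Maximal tori of $G$ are conjugate, and so are maximal $p$-tori \cite{Ch}.
\item Every $p$-torus has finite Pr\"ufer rank, and $N(S)/C(S)$ is finite for every torus $S$ \cite{BN}.
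\item If $G$ is connected, the centralizer of any torus is connected \cite[Theorem 1]{AB}.
\item A $p$-element of a definable quotient of $G$ lifts to a $p$-element of $G$ \cite[Ex.~11, p.~93]{BN}.
\end{enumerate}
\end{fact}

By a Frattini argument, $W_p\cong N(T_p)/C(T_p)$. If $A$ is a toral subgroup, then every maximal torus of $C(A)$ contains $A$ and is maximal in $G$; likewise for $p$-tori, if $A$ is a $p$-group. We identify $T_p$ with $V_p/\Lambda_p$, so that subtori of $T_p$ correspond to subspaces of $V_p$.

\begin{fact}[{\cite[\S\S3,4]{BC}}]\label{torality}
Let $G$ be a group of finite Morley rank of $p^\perp$ type.
\begin{enumerate}
\item If $G$ is connected, then every $p$-element is toral, and every $p$-element of $C(T_p)$ lies in $T_p$.
\item The Sylow $p$-subgroups of $G$, that is, the maximal solvable $p$-subgroups, are conjugate. Consequently every finite $p$-subgroup normalizes a maximal $p$-torus.
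\end{enumerate}
\end{fact}

\begin{lemma}\label{fixator}
Let $G$ be a connected group of finite Morley rank.
\begin{enumerate}
\item For any prime $q$ and any subspace $U$ of $V_q$, we have $C_W(U)=W(H)$ for some definable connected $H\geq T$.
\item If $G$ has $p^\perp$ type, then $C_W(V_p)$ is a $p'$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $H$ be the centralizer of the subtorus corresponding to $U$. For (2), a $p$-element of $C_W(V_p)$ lifts to a $p$-element of $C(T_p)$, and this lies in $T_p$.
\end{proof}

\begin{lemma}\label{quotient}
Let $G$ be a connected group of finite Morley rank, $N$ a definable solvable normal subgroup, and $\bar G=G/N$. Then $\bar T$ is a maximal torus of $\bar G$, and the natural map $W\to W(\bar G)$ is an isomorphism. The map $V_p\to V_p(\bar G)$ is onto, and $W$ centralizes its kernel. If $G$ has $p^\perp$ type, so does $\bar G$.
\end{lemma}

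\begin{proof}
By induction on the derived length and Maschke's theorem, we may suppose that $N$ is abelian. In a solvable group of finite Morley rank, Sylow $p$-subgroups map onto Sylow $p$-subgroups of definable quotients \cite{ACCN}. Each of them is a finite extension of a central product of a $p$-torus and a $p$-unipotent group. Apply this to the preimage of the definable hull of a $p$-torus containing $\bar T_p$, and to the preimage of a $p$-unipotent subgroup of $\bar G$. This gives the maximality of $\bar T$ (compare \cite[\S1]{BC}) and the last assertion.

The maximal $p$-torus of $N$ is normal in $G$, hence central. So $W$ centralizes the kernel of the surjection $V_p\to V_p(\bar G)$. It follows that an element of $W$ which is trivial in $W(\bar G)$ is trivial on every $V_p$, and so is the identity. Finally, let $d(T)$ be the definable hull of $T$. The preimage of $N_{\bar G}(\bar T)$ normalizes $d(T)N$, so by a Frattini argument it equals $N_G(T)N$. Thus $W\to W(\bar G)$ is onto.
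\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{quotient}, applied to $G$ and to its definable connected subgroups containing $T$, we may factor out the solvable radical. So we suppose $Z(G)=1$. Then the minimality hypothesis gives
\[
\text{$W(C\oo(t))$ is a $p'$-group for every $t\in T\setminus\{1\}$.}\tag{1}
\]

Let $x\in W$ have order $p$. If $x$ centralized a nontrivial subtorus $S$ of $T_p$, it would be represented in the connected group $C(S)$, which lies in $C\oo(t)$ for each $t\in S$. This contradicts (1). Also $V_p\ne0$ by Lemma \ref{fixator}. Hence
\[
\text{elements of order $p$ in $W$ fix no nonzero vector of $V_p$.}\tag{2}
\]
In particular $W$ has no subgroup $(\Z/p)^2$. Neither does $W_p$, since $C_W(V_p)$ is a $p'$-group.

By (2), $\Lambda_p$ is a free module of some rank $m\geq1$ over $\Z_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity acting as $x$. Thus
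\[
\dim V_p=m(p-1),\qquad [T_p,x]=T_p,\qquad E:=C_{T_p}(x)\cong(\Z/p)^m.
\]

Lift $x$ to a $p$-element $a\in N(T)$. Then $E\le C(a)$, so $E$ normalizes a maximal $p$-torus $T'$ of $C(a)$. As $a$ is toral, $T'$ contains $a$ and is a maximal $p$-torus of $G$. We claim that
\[
E\cap T'=1.\tag{3}
\]
Indeed, if $e\in E\cap T'$, then $C\oo(e)$ contains both $T$ and $T'$. So it contains $a$, and $x\in W(C\oo(e))$. Now (1) forces $e=1$.

By (3) and Fact \ref{torality}, $E$ acts faithfully on $T'$, so it embeds in $N(T')/C(T')\cong W_p$. Therefore $m=1$, and $V_p=[V_p,W]$ has dimension $p-1$.

It remains to show that $x$ is conjugate to $x^k$ for $1\le k<p$. Write $E=\gen e$. The $p$-element $a^p$ centralizes $T$, so it lies in $T_p$, and hence in $E\cap T'=1$. Thus $\gen{a,e}\cong(\Z/p)^2$. As $[T_p,a]=T_p$, some element of $T_p$ conjugates $a$ to $ae$, and it fixes $e$. On the other hand $e$ induces an automorphism of order $p$ of $T'$. Since $T'$ is conjugate to $T_p$, (2) gives $[T',e]=T'$. So some element of $T'$ conjugates $e$ to $ea$, and it fixes $a$. These two transvections generate $\SL_2(p)$. Hence there is $g\in G$ with
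\[
a^g=a^k,\qquad E^g=E.
\]

Set $H=C\oo(E)$, which is normalized by $a$ and $g$. Since $T^g$ is a maximal torus of $H$, there is $h\in H$ with $gh\in N(T)$, and we have $a^{gh}\in a^kH$. Let $w$ be the image of $gh$ in $W$. Then $x$ normalizes $W(H)$, and $x^w\in x^kW(H)$. By (1), both $\gen x$ and $\gen{x^w}$ are Sylow $p$-subgroups of $W(H)\gen x$. So for some $u\in W(H)$ we have
\[
x^{wu}\in\gen x\cap x^kW(H)=\{x^k\}.\qedhere
\]
\end{proof}

\begin{corollary}\label{rational}
Let $G$ be a connected group of finite Morley rank of $p^\perp$ type, with $p$ dividing $|W|$. Then $W$ contains an element $x$ of order $p$ which is conjugate to all its nontrivial powers and satisfies $\dim[V_p,x]=p-1$. In particular $|W|$ is even.
\end{corollary}

\begin{proof}
Apply Theorem 1 to a minimal definable connected $H\geq T$ with $p$ dividing $|W(H)|$. An element $x$ of order $p$ in $W(H)$ acts nontrivially on $V_p$ by Lemma \ref{fixator}. So $\dim[V_p,x]\geq p-1$, and equality follows. If $p$ is odd, an element inverting $x$ has even order.
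\end{proof}

\section{Weyl groups}

We can now describe the Weyl group of any connected group.

\begin{named}{Theorem 2}
Let $G$ be a connected group of finite Morley rank. Then $W$ has normal subgroups $K\le\hat K$ such that
\begin{enumerate}
\item $\hat K/K$ is a direct product of a crystallographic Coxeter group and some number, possibly zero, of copies of $G_{24}$;
\item every prime dividing $|K|$ or $|W:\hat K|$ is odd and unipotent;
\item if $G_{24}$ occurs, then $7$ is unipotent.
\end{enumerate}
If $G$ has $2^\perp$ type, one may take $K=C_W(V_2)$, with $\hat K/K$ the subgroup of $W_2$ generated by its reflections.
\end{named}

Thus $W$ is a crystallographic Coxeter group as soon as no odd prime divisor of $|W|$ is unipotent. Also, if $|W|$ is odd then all its prime divisors are unipotent; for the smallest one this is \cite[\S5]{BC}.

We use the Clark--Ewing list of $p$-adic reflection groups. A reflection group is \emph{crystallographic} if it is defined over $\Q$, so that it is the Weyl group of a root system.

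\begin{fact}[\cite{CE}; {\cite[\S11]{AGMV}}]\label{CE}
Let $R$ be a finite group generated by reflections of a $\Q_p$-space $V$. Then $R=\prod R_i$ and $V=C_V(R)\oplus\bigoplus[V,R_i]$, where each reflection lies in some factor $R_i$, and $R_i$ is absolutely irreducible on $[V,R_i]$. A factor of order divisible by $p$ is one of the following:
\begin{enumerate}
\item a crystallographic group;
\item a monomial group $G(m,r,n)$ with $m\geq3$, $m\mid p-1$ and $n\geq p$;
\item $G_{24}$ for $p=2$; $G_{12}$ for $p=3$; $G_{29}$ or $G_{31}$ for $p=5$; $G_{34}$ for $p=7$.
\end{enumerate}
\end{fact}

The groups in (3) are not defined over $\Q$, and each has a single conjugacy class of reflections. The group $G_{24}\cong\Z/2\times\PSL_3(2)$ acts in dimension $3$. For these and the other standard properties of the groups in (3) used below, see \cite{LT}.

Suppose that $G$ is connected and has $2^\perp$ type. We call an involution of $W$ a \emph{$2$-reflection} if it acts on $V_2$ as a reflection. We write $W^+$ for the normal subgroup generated by the $2$-reflections.

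\begin{proposition}\label{plus}
Let $G$ be a connected group of finite Morley rank of $2^\perp$ type and $p^\perp$ type. Then $W^+$ contains every $p$-element of $W$, and $C_W(V_2)$ is a $p'$-group.
\end{proposition}

\begin{proof}
The group $C_W(V_2)$ is the Weyl group of a connected subgroup and has odd order, by Lemma \ref{fixator}. So it is a $p'$-group by Corollary \ref{rational}.

For the main assertion we use induction on $|W|$. Set $U=[V_2,W]$. The stabilizer of a nonzero vector of $U$ is a proper subgroup of $W$ of the form $W(H)$. So induction gives:
\[
\text{a $p$-element of $W$ fixing a nonzero vector of $U$ lies in $W^+$.}\tag{$*$}
\]

First let $p=2$, and let $x\neq1$ be a $2$-element. By Corollary \ref{rational}, a Sylow $2$-subgroup of $W$ containing $x$ contains a $2$-reflection $s$. The polynomials $t^{2^j}+1$ are irreducible over $\Q_2$. So if a $2$-element fixes no nonzero vector of $U$, its characteristic polynomial on $U$ is a product of these, and its determinant on $U$ is $(-1)^{\dim U}$. But the $2$-elements $x$ and $xs$ have opposite determinants on $U$. Hence $(*)$ applies to one of them, and $x\in W^+$.

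Now let $p$ be odd, and suppose that $p$ divides $|W:W^+|$. By Corollary \ref{rational} and the case just treated, $W^+\ne1$. Let $P$ be a Sylow $2$-subgroup of $W^+$. By a Frattini argument there is a $p$-element $x\in N_W(P)\setminus W^+$.

Let $Q\neq1$ be the subgroup generated by the $2$-reflections in $P$. It acts faithfully on $V_2$. Its irreducible factors $Q_i$ are $2$-groups, so by Fact \ref{CE} they have type $A_1$ or $B_2$. The element $x$ permutes these factors. Let $k\geq1$ be minimal such that $x^k$ normalizes $Q_1$. The automorphism group of $Q_1$ is a $2$-group, so $x^k$ centralizes $Q_1$ and acts on $[V_2,Q_1]$ as a scalar. As $\Q_2$ has no nontrivial roots of unity of odd order, this scalar is $1$. Take $0\ne v\in[V_2,Q_1]$. Then $v+xv+\dots+x^{k-1}v$ is a nonzero vector of $U$ fixed by $x$, contradicting $(*)$.
\end{proof}

To allow unipotent $2$-subgroups we use the main theorem of \cite{ABC}.

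\begin{fact}[\cite{ABC}]\label{even}
A simple group of finite Morley rank with a nontrivial $2$-unipotent subgroup is an algebraic group over an algebraically closed field of characteristic $2$.
\end{fact}

The next two lemmas belong to the structure theory of \cite{ABC}. We include proofs of the forms we need.

\begin{lemma}\label{action}
A definable action of a $2$-unipotent group $U$ on a connected group $M$ of $2^\perp$ type is trivial.
\end{lemma}

\begin{proof}
Take a counterexample with $M$ of minimal rank. We may suppose that $U$ is infinite, elementary abelian, and faithful. We work in $M\rtimes U$, and set $C=C_M(U)$.

Let $1\neq u\in U$. By minimality $U$ centralizes $C_M\oo(u)$, and by connectedness it centralizes $C_M(u)/C_M\oo(u)$. So for $c\in C_M(u)$ the map $w\mapsto[c,w]$ is a homomorphism from $U$ to $M$. Its image is $2$-unipotent, hence trivial. Thus $C(u)=C\times U$, and $U$ is the largest $2$-unipotent subgroup of $C(u)$. It follows that
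\[
\text{if $v,w\in U\setminus\{1\}$ and $w^h$ commutes with $v$, then $w^h=w$.}\tag{$*$}
\]
Indeed $w^h$ centralizes $U$, so $U\le C(w)^h$ and $U=U^h$. Then $w^h$ lies in $U$ and is congruent to $w$ modulo $M$.

Take distinct involutions $u,v\in U$ and any $g\in M$. The definable hull $D$ of $u^gv$ is inverted by $u^g$ and $v$, and is the product of a $2$-divisible group and a finite cyclic $2$-group. So $u^gv=c^2y$, with $c\in D\cap M$ and $y$ a $2$-element. Then $u^{gc}v=y$, so $\gen{u^{gc},v}$ is a finite dihedral $2$-group. If it were nonabelian, $v$ would commute with a conjugate of itself other than $v$, contrary to $(*)$. So it is abelian, and $u^{gc}=u$ by $(*)$. Now both $u$ and $v$ invert $c$, whence $c\in C_M(uv)=C$. Therefore $u^g=u$. So $u$ centralizes $M$, a contradiction.
\end{proof}

\begin{lemma}\label{split}
Let $G$ be a connected group of finite Morley rank with trivial solvable radical. Then $G=L\times H$, where $L$ is a direct product of simple algebraic groups of characteristic $2$, and $H$ is connected of $2^\perp$ type.
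\end{lemma}

\begin{proof}
The socle of $G$ is a finite direct product of definable infinite simple normal subgroups, and has trivial centralizer \cite[Ch.~7]{BN}. Write it as $L\times M$, where $L$ is the product of the factors covered by Fact \ref{even}. The connected group $G$ induces inner automorphisms on each of these \cite[Theorem 8.4]{BN}, so $G=L\times C(L)$. The group $C(L)$ acts faithfully on $M$, which has $2^\perp$ type. So $C(L)$ has $2^\perp$ type by Lemma \ref{action}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose first that $G$ has $2^\perp$ type. Set $K=C_W(V_2)$ and $\hat K=W^+K$. As $|K|$ is odd, every reflection in $W_2$ lifts to a $2$-reflection. So $\Gamma=\hat K/K$ is the group generated by the reflections in $W_2$. Now (1) follows from Fact \ref{CE}, and (2) from Proposition \ref{plus}.

Suppose that $\Gamma$ has a factor $G_{24}$ and that $G$ has $7^\perp$ type. Let $U$ be the subspace of $V_2$ fixed by this factor, so $U$ has codimension $3$. By Lemma \ref{fixator} and Corollary \ref{rational}, $C_W(U)$ contains an element $x$ of order $7$ conjugate to all its nontrivial powers. As $x\notin K$, all six primitive $7$th roots of unity are eigenvalues of $x$ on $V_2$. This is impossible, so (3) holds.

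In general, Lemmas \ref{quotient} and \ref{split} give $W\cong W(L)\times W(H)$, and any prime unipotent for $H$ is unipotent for $G$. The group $W(L)$ is the usual Weyl group of $L$, which is crystallographic. So the result follows from the result for $H$.
\end{proof}

\section{Reflections}

We turn to the action of $W$ on $V_p$. Let $R_p$ be the subgroup of $W_p$ generated by its reflections.

\begin{named}{Theorem 3}
Let $G$ be a connected group of finite Morley rank of $p^\perp$ type. Then $|W_p:R_p|$ is prime to $p$. Each irreducible factor of $R_p$ of order divisible by $p$ is crystallographic, or is a group $G(m,r,n)$ as in Fact \ref{CE}(2), or is $G_{24}$. In the last case $p=2$, and both $3$ and $7$ are unipotent.
\end{named}

The last case is the \emph{exceptional case} of the introduction.

Suppose for now that $p$ is odd, and that $G$ is connected of $2^\perp$ type and $p^\perp$ type. Set $K=C_W(V_2)$ and $\Gamma=R_2$. The order of $K$ is prime to $2p$. So the involutions of $W$ lying over a given reflection of $\Gamma$ are conjugate under $K$. We call the reflection \emph{good} if these involutions act as reflections on $V_p$. A \emph{parabolic subgroup} of $\Gamma$ is the pointwise stabilizer of a subspace of $V_2$.

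To find good reflections we need a case of the Hall--Higman theorem.

\begin{fact}[{\cite[Theorem 11.1.1]{Go}}]\label{HH}
Let $J$ be a finite $p$-solvable group of odd order with $O_p(J)=1$, acting faithfully on a vector space of characteristic $p$. Then each element of order $p$ in $J$ has minimal polynomial of degree $p$.
\end{fact}

\begin{lemma}\label{good}
Let $\Delta$ be a parabolic subgroup of $\Gamma$ of type $A_{p-1}$, or of type $G_2$ if $p=3$. Then $\Delta$ contains a good reflection.
\end{lemma}

\begin{proof}
Let $U$ be the subspace of $V_2$ fixed by $\Delta$. By Lemma \ref{fixator}, $C_W(U)$ is the Weyl group of a connected subgroup. Inside that subgroup take a minimal definable connected $H\geq T$ such that $Y=W(H)$ has order divisible by $p$. By Theorem 1, the space $M=[V_p,Y]$ has dimension $p-1$. It suffices to find a $2$-reflection in $Y$ which acts on $M$ as a reflection.

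By Proposition \ref{plus}, $Y^+$ contains an element $x$ of order $p$. The image of $Y^+$ in $W_2$ is a subgroup of $\Delta$ generated by reflections, of order divisible by $p$.

If $p=3$, then $Y^+$ contains two $2$-reflections whose product has order divisible by $3$. Either one inverts an element of order $3$, and that element acts nontrivially on the plane $M$. So it acts on $M$ as a nonscalar involution, that is, as a reflection.

Now let $p\geq5$. Then $Y^+$ maps onto $\Delta=\Sym(p)$, with kernel $K_0=K\cap Y^+$. Let $\rho$ be the representation of $Y^+$ on $M$. We claim that
\[
\text{$\rho(K_0)$ consists of scalars.}\tag{1}
\]
Suppose that $\rho(x)$ does not centralize $\rho(K_0)$. Then $J=\rho(K_0\gen x)$ has odd order and $O_p(J)=1$. So $J$ acts faithfully on the reduction modulo $p$ of an invariant lattice in $M$. That reduction has dimension $p-1$, contradicting Fact \ref{HH}. Hence $\rho(K_0)$ lies in the centralizer of $\rho(x)$, which is the multiplicative group of the field $\Q_p(\zeta)$. The roots of unity of order prime to $p$ in this field lie in $\Q_p$. So (1) holds.

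By (1), the involutions of $Y^+$ lying over a transposition $\tau$ all have the same image $\rho_\tau$. If $\tau\tau'$ has order $k$, then $(\rho_\tau\rho_{\tau'})^k$ is a scalar of odd order inverted by $\rho_\tau$, so it is trivial. Hence $\tau\mapsto\rho_\tau$ extends to a representation $\psi$ of $\Sym(p)$ on $M$, with image $\rho(Y^+)$.

A $p$-cycle acts nontrivially on $M$, so it acts irreducibly, with trace $-1$. Thus $\psi$ is irreducible, and absolutely so, since $\Q$ is a splitting field for $\Sym(p)$. The irreducible characters of $\Sym(p)$ that do not vanish on a $p$-cycle are the hook characters, of degrees $\binom{p-1}{j}$. So $\psi$ is either the reflection representation, in which case we are done, or its twist by the sign character.

Suppose that $\psi$ is the twist. Then $\rho_{(12)}$ and $\rho_{(34)}$ each act as $-1$ on a hyperplane of $M$, so both negate some $v\neq0$. Choose commuting involutions $s,s'\in Y^+$ over $(12)$ and $(34)$. Then $ss'\in C_Y(v)$. By Lemma \ref{fixator} and Proposition \ref{plus}, $ss'$ lies in $C_Y(v)^+$. The image of $C_Y(v)^+$ in $\Sym(p)$ is generated by transpositions and contains $(12)(34)$, so it contains $(12)$. Hence $C_Y(v)^+$ contains an involution over $(12)$. This involution both fixes and negates $v$, a contradiction.
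\end{proof}

\begin{proof}[Proof of Theorem 3]
For $p=2$, everything is contained in Theorem 2 except the assertion about the prime $3$, which is proved in (2) below.

Let $p$ be odd. By Lemmas \ref{quotient} and \ref{split}, we have $W=W(L)\times W(H)$ acting on the direct sum of $V_p(L)$, $V_p(H)$, and a trivial module. Here $V_p(L)$ is the reflection representation of $W(L)$. So we may suppose that $G$ has $2^\perp$ type, and use the notation above.

Consider the irreducible factors $\Gamma_i$ of $\Gamma$ of order divisible by $p$. Let $\Gamma^*$ be generated by the good reflections in these factors. Let $W^*$ be the normal subgroup of $W$ generated by the involutions over those reflections, and let $R^*\le R_p$ be its image in $W_p$. We claim that
\[
\text{$|W:W^*|$ is prime to $p$.}\tag{1}
\]
By Proposition \ref{plus}, it suffices to show that the good reflections in each $\Gamma_i$ generate a subgroup of index at most $2$. The set of good reflections is closed under conjugation, and we apply Lemma \ref{good} in each case.
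\begin{itemize}
\item In types $A$, $D$ and $E$ there is a parabolic subgroup of type $A_{p-1}$, and all reflections are conjugate.
\item In type $B_n$ we have $p\le n$. There is a parabolic subgroup of type $A_{p-1}$, whose conjugates generate the subgroup of type $D_n$.
\item In type $F_4$ we have $p=3$, and both classes of reflections meet parabolic subgroups of type $A_2$.
\item In type $G_2$ we have $p=3$, and either class of reflections generates a subgroup of index $2$.
\item For $G_{24}$ we have $p=3$, by Theorem 2(3). There is a parabolic subgroup of type $A_2$, and all reflections are conjugate.
\end{itemize}
This proves (1). Hence $R^*$ and $R_p$ have index prime to $p$ in $W_p$.

The nonabelian composition factors of crystallographic groups are alternating groups, $\PSU_4(2)$, $\operatorname{Sp}_6(2)$ and $\Omega_8^+(2)$. We use this to show that
\[
\text{if $p=3$, then $\Gamma$ has no factor $G_{24}$.}\tag{2}
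\]
Otherwise $\PSL_3(2)$ is a composition factor of $W^*$. Since $C_W(V_3)$ is a $3'$-group, it is also a composition factor of $R^*$. By Fact \ref{CE}, no reflection group over $\Q_3$ has this composition factor. So (2) holds. Therefore, for every odd $p$, the group $\Gamma^*$ is crystallographic.

It remains to exclude a factor $F$ of $R_p$ equal to $G_{12}$, $G_{29}$, $G_{31}$ or $G_{34}$. The group $R^*$ is normal in $R_p$, is generated by reflections, and has index prime to $p$. So it contains one reflection of $F$, and hence all of $F$. Thus $F$ is a quotient of $W^*$. Writing $O(F)$ for the largest normal subgroup of odd order, we find that $F/O(F)$ is a quotient of $\Gamma^*$. This excludes $G_{34}$, which has the composition factor $\PSU_4(3)$. The other three groups have $O(F)=1$ and an irrational character, whereas all characters of a crystallographic group are rational.
\end{proof}

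\section{Reductive models}

We now supply the reflections with roots. The construction is modeled on the marked reflection tori of Dwyer and Wilkerson \cite{DW05}.

Let $G$ be connected, and let $s\in W_p$ be a reflection. Write
\[
s(v)=v-\alpha(v)\beta,
\]
where $\alpha:\Lambda_p\to\Z_p$ is onto, $\beta\in\Lambda_p$, and $\alpha(\beta)=2$. The map $T_p\to\Q_p/\Z_p$ induced by $\alpha$ has as its kernel the subtorus $T^s_0$ corresponding to the fixed hyperplane of $s$. The group $T^s=C_{T_p}(s)$ equals $T^s_0$ unless $p=2$ and $\beta\in2\Lambda_2$. In that case $T^s$ is the kernel of $2\alpha$, and $|T^s:T_0^s|=2$. We define
\[
\Sigma_s=\begin{cases}
T^s&\text{if $s$ is induced by an element of $C\oo(T^s)$,}\\
T^s_0&\text{otherwise.}
\end{cases}
\]
For $A\le T_p$, let $R_A$ be the group generated by the reflections $s\in W_p$ with $A\le\Sigma_s$.

A \emph{$p$-model} of $G$ is a connected reductive group $\bG$ over $\C$, together with an identification of $T_p$ with the $p$-primary torsion of a maximal torus of $\bG$, having the following properties.
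\begin{itemize}
\item The Weyl group $X$ of $\bG$ is a subgroup of $W_p$ of index prime to $p$.
\item For every $A\le T_p$, a $p$-element of $X$ lies in $R_A$ if and only if it lies in the Weyl group $X_A$ of $C\oo_{\bG}(A)$.
\end{itemize}

\begin{named}{Theorem 4}
Let $G$ be a connected group of finite Morley rank.
\begin{enumerate}
\item Let $A\le T_p$, with $C\oo(A)$ of $p^\perp$ type. Let $b\in N(T_p)\cap C(A)$ be a $p$-element, inducing $x\in W_p$. Then
\[
\text{$\gen{A,b}$ is toral}\iff b\in C\oo(A)\iff x\in R_A.
\]
\item If $G$ has $p^\perp$ type, then outside the exceptional case $G$ has a $p$-model.
\end{enumerate}
\end{named}

\begin{lemma}\label{root}
Let $A\le T_p$. A reflection $s\in W_p$ is induced by an element of $C\oo(A)$ if and only if $A\le\Sigma_s$.
\end{lemma}

\begin{proof}
If $A\not\le T^s$, both conditions fail. If $A\le T^s_0$, both hold, because $C(T_0^s)$ is connected. In the remaining case $AT_0^s=T^s\neq T_0^s$. The centralizer of the torus $T_0^s$ in the connected group $C\oo(A)$ is connected, so it equals $C\oo(T^s)$. Hence $s$ is induced from $C\oo(A)$ exactly when it is induced from $C\oo(T^s)$, that is, when $\Sigma_s=T^s$.
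\end{proof}

\begin{proof}[Proof of Theorem 4]
\emph{Ad 1.} A torus containing $A$ lies in $C\oo(A)$. Conversely, if $b\in C\oo(A)$, then by Fact \ref{torality} it lies in a maximal $p$-torus of $C\oo(A)$, and this contains $A$. This gives the first equivalence.

The connected group $C(T_p)$ lies in $C\oo(A)$. So $b\in C\oo(A)$ if and only if $x$ is induced by some element of $C\oo(A)$. By Theorem 3, applied to $C\oo(A)$, this holds if and only if $x$ is a product of reflections induced from $C\oo(A)$. Now apply Lemma \ref{root}.

\emph{Ad 2.} For each irreducible factor $F$ of $R_p$ we choose a subgroup $X_F$. If $F$ is crystallographic, let $X_F=F$. If $F=G(m,r,n)$ as in Fact \ref{CE}(2), let $X_F=\Sym(n)$ be the group of permutation matrices. By Theorem 3 any other factor is a $p'$-group, and we let $X_F=1$. Then $X=\prod X_F$ is a reflection group defined over $\Q$, of index prime to $p$ in $W_p$.

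Take an $X$-invariant $\Z$-lattice $\Lambda'$ spanning a rational form of $V_p$, and set $\Lambda=\Lambda_p\cap\Lambda'[1/p]$. This is an $X$-invariant $\Z$-lattice with $\Z_p\otimes\Lambda=\Lambda_p$. For each reflection $s\in X$ we may choose $\alpha$ and $\beta$ as above with $\alpha(\Lambda)=\Z$ and $\beta\in\Lambda$. If $\Sigma_s=T_0^s$, take $\pm\alpha$ as roots and $\pm\beta$ as the corresponding coroots. Otherwise $\beta\in2\Lambda$, and we take $\pm2\alpha$ and $\pm\beta/2$.

These choices are $X$-invariant. So they define a reduced root datum, with cocharacter lattice $\Lambda$ and Weyl group $X$. Let $\bG$ be the corresponding reductive group. The $p$-primary torsion of its maximal torus is $\Lambda\otimes\Q_p/\Z_p=T_p$, and the roots belonging to $s$ have kernel $\Sigma_s$ on $T_p$. The roots of $C\oo_{\bG}(A)$ are those that vanish on $A$. So $X_A$ is generated by the reflections $s\in X$ with $A\le\Sigma_s$, and $X_A\le R_A$.

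Conversely, let $x\in X\cap R_A$ be a $p$-element. Each reflection lies in a single factor, so each component $x_F$ of $x$ lies in $R_A\cap F$. This group lies in $X_A$ if $F$ is crystallographic, and $x_F=1$ if $F$ is a $p'$-group. There remains the case $F=G(m,r,n)$, in which $p$ is odd.

The diagonal subgroup of $F$ is a $p'$-group. It acts on the $n$ coordinate lines by distinct nontrivial characters with values in $\Z_p$. So $\Lambda_p$ splits into its eigenspaces, and
\[
T_p=T'\oplus\Z(p^\infty)^n,
\]
where $\Sym(n)$ centralizes $T'$ and permutes the other summands. The permutation $x_F$ centralizes $A$. Therefore so does each transposition $s$ of two points in the same cycle of $x_F$. Since $p$ is odd we have $\Sigma_s=T^s$, so these transpositions lie in $X_A$. Hence $x_F\in X_A$.
\end{proof}

\section{Torality}

We now prove Theorem 5. The result for reductive groups enters in the following form.

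\begin{fact}[{\cite[2.25, 2.28]{St}}]\label{Steinberg}
Let $\bG$ be a connected reductive group over $\C$. All abelian $p$-subgroups of $\bG$ are toral if and only if $p$ is not a torsion prime for $\bG$.
\end{fact}

Throughout this section $G$ is connected of $\pi^\perp$ type, and $p\in\pi$. We first reduce to finite subgroups.

\begin{lemma}\label{finite}
An abelian $\pi$-subgroup $B$ of $G$ is toral if all its finite subgroups are toral.
\end{lemma}

\begin{proof}
By the descending chain condition, $C(B)=C(B_0)$ for some finite subgroup $B_0$ of $B$. We may suppose $B_0\le T$. Then $B$ centralizes $T$, and by Fact \ref{torality} each primary component of $B$ lies in $T$.
\end{proof}

\begin{lemma}\label{coprime}
If $A\le T$ is a $p'$-subgroup, then $C(A)/C\oo(A)$ is a $p'$-group.
\end{lemma}

\begin{proof}
By a Frattini argument, $C(A)/C\oo(A)$ is a quotient of $C_W(A)$. Let $y$ be a $p$-element of $C_W(A)$. For $q\ne p$ the group $C_{T_q}(y)$ is a direct summand of $T_q$, hence divisible. So $y$ centralizes a subtorus $S$ of $T$ containing $A$. Thus $y$ is represented in the connected group $C(S)\le C\oo(A)$.
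\end{proof}

\begin{proof}[Proof of Theorem 5]
\emph{Ad 2.} Let $B$ be an abelian $\pi$-subgroup with toral primary components. We may suppose that $B$ is finite and nontrivial, and use induction on $|B|$. Write $B=\gen{A,b}$, with $A<B$ and $b$ a $p$-element for some $p\in\pi$. By induction we may take $A\le T$.

Write $A=A_p\times A_{p'}$. Since $\gen{A_p,b}$ is toral, $b$ lies in $H=C\oo(A_p)$. Lemma \ref{coprime}, applied to $H$, gives $b\in C_H\oo(A_{p'})=C\oo(A)$. So $b$ lies in a maximal torus of $C\oo(A)$, and this contains $A$.

\emph{Ad 1.} If $p\in\pi$ divides $|W|$, lift an element of order $p$ in $W$ to a $p$-element $b$. By Lemma \ref{fixator}, $\gen{T_p,b}$ is a nonabelian locally finite $p$-group, so it is not toral.

Conversely, suppose that $W$ is a $\pi'$-group. Let $F$ be a finite $\pi$-subgroup, and $P$ a Sylow $p$-subgroup of $F$. After conjugation $P$ normalizes $T_p$. It then centralizes $T_p$, and so $P\le T_p$. By a Frattini argument $N(P)/C(P)$ is a section of $W$, whence $N_F(P)=C_F(P)$. By Burnside's transfer theorem, $F$ has a normal $p$-complement. As this holds for every $p\in\pi$, the group $F$ is nilpotent with toral Sylow subgroups. So $F$ is abelian, and it is toral by part (2). Hence every locally finite $\pi$-subgroup is abelian, and is toral by Lemma \ref{finite}.

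Suppose finally that $G$ has $2^\perp$ type and Pr\"ufer $2$-rank $n=\dim V_2$, and that $p\in\pi$ divides $|W|$. The element $x$ of Corollary \ref{rational} acts nontrivially on $V_2$, by Proposition \ref{plus}. So all $p-1$ primitive $p$th roots of unity are among its eigenvalues on $V_2$. Thus $p\le n+1$.

\emph{Ad 3.} Let $\bG$ be a $p$-model of $G$, with Weyl group $X$. Consider the condition
\[
\text{for all $A\le T_p$, every $p$-element of $C_X(A)$ lies in $X_A$.}\tag{$*$}
\]
Suppose that $(*)$ fails for $A$ and $x$, and lift $x$ to a $p$-element $b\in N(T_p)$. Then $\gen{A,b}$ is an abelian $p$-group, and it is not toral by Theorem 4.

Suppose that $(*)$ holds. We show by induction that each nontrivial finite abelian $p$-subgroup $B$ is toral. Write $B=\gen{A,b}$ with $A<B$, so that $A$ is toral. By Fact \ref{torality}, $b$ normalizes a maximal $p$-torus of $C(A)$. Moreover $X$ contains a Sylow $p$-subgroup of $W_p$. So after conjugation we have
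\[
A\le T_p,\qquad b\in N(T_p),\qquad\text{$b$ induces some $x\in X$.}\tag{$**$}
\]
Then $x\in X_A\le R_A$, and $B$ is toral by Theorem 4.

Thus $(*)$ holds if and only if all abelian $p$-subgroups of $G$ are toral. The same argument applies to $\bG$, which is itself a connected group of finite Morley rank of $p^\perp$ type. By Fact \ref{Steinberg}, $(*)$ therefore holds if and only if $p$ is not a torsion prime for $\bG$.

In the exceptional case, let $F\cong G_{24}$ be a factor of $R_2$. Let $A$ be the subgroup of exponent $2$ in the subtorus corresponding to $[V_2,F]$. The central involution $x$ of $F$ inverts this subtorus, so it centralizes $A$. If $x\in R_A$, then some reflection of $F$ centralizes $A$. As these reflections are conjugate, $F$ centralizes $A$. This is impossible, since the elements of odd order in $F$ act faithfully on $A$. So $x\notin R_A$, and Theorem 4 again gives a nontoral abelian $2$-subgroup.

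\emph{Ad 4.} Let $p\geq7$, and let $\bG$ be the $p$-model constructed in the proof of Theorem 4. Let $B$ be an abelian $p$-subgroup whose two-generator subgroups are toral. We may take $B$ finite, and by induction we reach the situation $(**)$. For each $a\in A$ the group $\gen{a,b}$ is toral, so $x\in X_{\gen a}$.

Choose a central isogeny $\tilde{\bG}\to\bG$ such that $\tilde{\bG}$ has simply connected derived group. Let $\tilde A$ be the group of $p$-elements in the preimage of $A$; it maps onto $A$. The roots vanishing at an element of $\tilde A$ are those vanishing at its image $a$. So that element is fixed by $X_{\gen a}$, and in particular by $x$. Thus $x$ centralizes $\tilde A$. Since $p\geq7$, it is not a torsion prime for $\tilde{\bG}$, so $(*)$ holds in $\tilde{\bG}$. Hence $x\in X_{\tilde A}=X_A$, and $B$ is toral.

Finally, if $p\geq7$ is a torsion prime for $\bG$, then $\bG$ has a factor of type $A_{m-1}$ with $p\mid m$. The corresponding factor of $R_p$ is $\Sym(m)$ or a monomial group of degree $m$. So $\Alt(m)$ is a composition factor of $W$, and the last assertion follows from part (3).
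\end{proof}

For groups without involutions, part (1) takes a particularly simple form.

\begin{corollary}
Let $G$ be a connected group of finite Morley rank of $\pi^\perp$ type with no involutions. Then every locally finite $\pi$-subgroup of $G$ lies in a torus, and the maximal locally finite $\pi$-subgroups are conjugate.
\end{corollary}

\begin{proof}
By Fact \ref{tori}(4) the order of $W$ is odd, so $W$ is a $\pi'$-group by Corollary \ref{rational}. Now apply Theorem 5(1) and the conjugacy of maximal tori.
\end{proof}

\end{document}
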